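\documentclass[a4paper,10pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{exa}[thm]{Example}

\title{On the growth of the number of finite modular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the number of isomorphism classes of modular lattices of size $n$
grows faster than every exponential function. Its logarithm lies between
$(1/3+o(1))n\log n$ and $O(n\log^3n)$; the earlier bounds were of order $n$ and
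$n^{3/2}$. The number of Arguesian lattices of size $n$ is $(n/\log n)^{n/3}$ up
to an exponential factor. The same estimate holds for all modular lattices if
and only if there are at most $2^{O(q^2)}$ projective planes of order $q$. We
also determine which varieties of modular lattices have at most exponential
growth.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{modular law},
\[
x\leq z\Longrightarrow x\vee(y\wedge z)=(x\vee y)\wedge z,
\]
is satisfied by the submodules of a module, the normal subgroups of a group and
the subspaces of a projective space. This paper concerns the growth of the
number $m(n)$ of isomorphism classes of modular lattices with $n$ elements.
Throughout, $\log$ denotes the logarithm to base two.

The type of growth is known for two neighbouring classes. There are
$2^{\Theta(n^{3/2})}$ lattices of size $n$, by the work of Klotz and Lucht
\cite{KL} and of Kleitman and Winston \cite{KW}, and $2^{\Theta(n)}$ of them are
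distributive \cite{EHR}. Modular lattices have mostly been studied by computer
\cite{Heitzig,JL,Koh30,KohCart}, and $m(n)$ is known for $n\leq38$, see
\cite{Heitzig}. Jipsen and Lawless \cite{JL} proved that $m(n)\geq2^{n-3}$.
Kohonen raised the base of this bound to $2.2726$ in \cite{KohExp} and to
$2.3122$ in \cite{KohCart}, where he also showed that the larger class of
semimodular lattices has superexponential growth. As far as we know, the best
upper bound for $m(n)$ has been the one valid for all lattices, and it has
remained open whether $m(n)$ is bounded by an exponential function.

Our first result answers this question in the negative and improves both bounds.

\begin{thm}
\label{thm:modular}
There are constants $c,C>0$ such that, for all $n\geq2$,
\[
\left(\frac{cn}{\log n}\right)^{n/3}\leq m(n)\leq 2^{Cn\log^3n}.
\]
\end{thm}

Lattices of submodules and of normal subgroups satisfy the \emph{Arguesian}
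identity, which is stronger than the modular law and expresses Desargues'
theorem \cite{Jonsson}. For this class the lower bound is sharp.

\begin{thm}
\label{thm:arguesian}
Let $a(n)$ be the number of isomorphism classes of Arguesian lattices of size
$n$. There are constants $c,C>0$ such that, for all $n\geq2$,
\[
\left(\frac{cn}{\log n}\right)^{n/3}\leq a(n)\leq
\left(\frac{Cn}{\log n}\right)^{n/3}.
\]
\end{thm}

The lower bound is already attained by sublattices of subspace lattices over
$\F_2$. The upper bound holds for all modular lattices in which no interval is a
non-Desarguesian projective plane.

We do not close the gap in Theorem \ref{thm:modular}. However, we show that what
remains is exactly a problem of finite geometry. Let $\nu(q)$ be the number of
isomorphism classes of projective planes of order $q$.

\begin{thm}\
\label{thm:planes}
\begin{enumerate}
\item There is a constant $C$ with $m(n)\leq(Cn/\log n)^{n/3}$ for all $n\geq2$
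if and only if $\nu(q)\leq2^{O(q^2)}$.
\item One has $m(n)=n^{(1/3+o(1))n}$ if and only if $\nu(q)\leq q^{o(q^2)}$.
\end{enumerate}
\end{thm}

Our method has a parallel in the enumeration of $L$-algebras by Dietzel, Mench\'on and
Vendramin \cite{DMV}. They pass from a discrete $L$-algebra to its
$\wedge$-closure, a lower semimodular lattice, and retain only the closures of
sets of at most $k$ coatoms. Semimodularity leaves few possibilities for this
\emph{$k$-approximate semilattice}, and they split their search accordingly. Our
local geometries amount to the order dual of this invariant, with $k=2$, at every element of a modular
lattice. These local closure operators determine the lattice, and most of their
values are forced by the lower ranks (Lemma \ref{lem:layers}). Building a
lattice one rank at a time is also the basis of the computations in
\cite{Heitzig,Koh30}. The main new step is that the local geometries which are
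not forced have at most $2n$ points altogether (Lemma \ref{lem:generic}). The
constant $1/3$ then comes from a packing argument for projective planes
(Proposition \ref{pro:packing}). No computer calculations are used.

The proof shows that planes are the only source of superexponential growth: a
variety of modular lattices has exponentially bounded growth if and only if it
contains only finitely many finite projective planes (Theorem
\ref{thm:varieties}).

\section{Preliminaries}

General references for lattices are \cite{Birkhoff,Gratzer}. Unless stated
otherwise, $L$ is a modular lattice of finite size $n$, with rank function
$\rho$, and implied constants are absolute. We write $x\prec y$ if $y$ covers
$x$. The sets of upper and lower covers of $x$ are denoted by $U(x)$ and $D(x)$.
Let $x^*=\bigvee U(x)$ and $x_*=\bigwedge D(x)$, with $1^*=1$ and $0_*=0$. An
element is \emph{join-irreducible} if it has exactly one lower cover.

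\begin{thm}[Birkhoff, Menger]
\label{thm:BM}
Let $x\leq y$ in $L$. The interval $[x,y]$ is complemented if and only if
$y\leq x^*$, and if and only if $y_*\leq x$. In this case it is a direct product
of subspace lattices of irreducible projective spaces.
\end{thm}

\begin{proof}
See \cite[Chapter IV]{Birkhoff}.
\end{proof}

We call the elements of $U(x)$ the \emph{points over $x$}, and the joins of two
distinct such points the \emph{lines over $x$}. A line is \emph{thick} if it has
at least three points. By Theorem \ref{thm:BM}, $U(x)$ is a disjoint union of
irreducible projective spaces, the \emph{components over $x$}. Two distinct
points lie in the same component if and only if their line is thick. A component
$Q$ over $x$ has \emph{bottom} $b(Q)=x$ and \emph{top} $t(Q)=\bigvee Q$, and
$[b(Q),t(Q)]$ is its subspace lattice.

A component $Q$ of dimension $d\geq1$ has an order $q\geq2$, and its number of
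points is
\[
v(Q)=1+q+\dots+q^d\leq2q^d.
\]
If $d\ne2$, it is determined up to isomorphism by $d$ and $q$; for $d\geq3$ this
follows from the theorems of Veblen--Young and Wedderburn. We identify a
projective plane with its subspace lattice. A plane is Arguesian if and only if
it is Desarguesian \cite{Jonsson}, and there is at most one such plane of each
finite order.

\begin{defn}
A line $z$ over $x$ is \emph{new} if $z_*=x$, and \emph{old} if $z_*<x$. A
component is \emph{active} if at least one of its lines is new.
\end{defn}

An element $z$ can be a new line only over $z_*$, so $L$ has at most $n$ new
lines. Theorem \ref{thm:BM} has two consequences that we use often:
\begin{gather}
\label{eq:old}
\text{if $w<x$, then every line $z$ over $x$ with $z\leq w^*$ is old;}\\
\label{eq:top}
\text{if $Q$ is an active component, then $t(Q)_*=b(Q)$.}
\end{gather}
For the second one, note that otherwise \eqref{eq:old} would apply to all lines
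of $Q$, with $w=t(Q)_*$.

Fix a maximal chain $0=c_0\prec c_1\prec\dots\prec c_h=1$. For $x\prec y$ let
\[
\lambda(x,y)=\min\{i:y\leq x\vee c_i\}.
\]
This is Stanley's labelling of a supersolvable lattice \cite{Stanley}. We recall
the properties that we need.

\begin{lem}\
\label{lem:labels}
\begin{enumerate}
\item For each interval $[x,z]$ of length two there are $i<j$ such that the pair
$(\lambda(x,y),\lambda(y,z))$ equals $(i,j)$ for exactly one $y$ with
$x\prec y\prec z$, and equals $(j,i)$ for all other such $y$.
\item Each $p\ne0$ has exactly one lower cover $x$ for which $\lambda(x,p)$ is
maximal.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $A(x)=\{i:x\vee c_i=x\vee c_{i-1}\}$. This set increases with $x$. By
modularity, $\rho(x\vee c_i)-\rho(x\vee c_{i-1})\in\{0,1\}$. Hence, for
$x\leq z$, the difference $\rho(z\vee c_i)-\rho(x\vee c_i)$ is the number of
elements of $A(z)\setminus A(x)$ that exceed $i$. In particular,
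$A(y)\setminus A(x)=\{\lambda(x,y)\}$ if $x\prec y$.

If $[x,z]$ has length two, write $A(z)\setminus A(x)=\{i,j\}$ with $i<j$. Each
maximal chain of $[x,z]$ has labels $(i,j)$ or $(j,i)$. Moreover,
\[
\rho(z\wedge(x\vee c_i))=\rho(z)+\rho(x\vee c_i)-\rho(z\vee c_i)=\rho(x)+1,
\]
so $z\wedge(x\vee c_i)$ is the only atom $y$ of $[x,z]$ with $\lambda(x,y)=i$.

(2) Suppose that $x\ne x'$ and $\lambda(x,p)=\lambda(x',p)$. By (1), this is the
smaller label of $[x\wedge x',p]$, and some lower cover of $p$ carries the
larger one.
\end{proof}

We denote the lower cover in (2) by $\gamma(p)$. By (1), if $x\prec y\prec z$
and $\lambda(x,y)>\lambda(y,z)$, then
\begin{equation}
\label{eq:descent}
\text{there is $y'\ne y$ with $x\prec y'\prec z$ and
$\lambda(y',z)=\lambda(x,y)$.}
\end{equation}

\subsection{A combinatorial description of finite modular lattices}

The map that sends two points over $x$ to the set of points on their line
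defines a separating $2$-approximate semilattice on $U(x)$ in the sense of
\cite{DMV}. The next lemma says which of its values are forced. Let $L_k$ be the
set of elements of rank $k$, and let $L_{\leq k}$ be the poset of elements of
rank at most $k$.

\begin{lem}
\label{lem:layers}
Let $k\geq1$.
\begin{enumerate}
\item Let $y\ne y'$ be points over $x\in L_{k-1}$, and let $z=y\vee y'$. The
poset $L_{\leq k}$ determines whether $z$ is old and, if it is, the set $D(z)$.
\item Up to isomorphism, $L_{\leq k+1}$ is determined by $L_{\leq k}$, the
active components with bottom in $L_{k-1}$ (given as sets of points, together
with the point sets of their lines), and the number of join-irreducible upper
covers of each element of $L_k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $T(y,y')$ be the set of those $u\in L_k$ with $u\not\geq y\wedge y'$
that share a lower cover with $y$ and share a lower cover with $y'$. It depends
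only on $L_{\leq k}$. We claim that
\[
T(y,y')=\{u\in D(z):u\not\geq x\}.
\]
The inclusion $\supseteq$ follows from modularity. If $u\in T(y,y')$, then
$u\wedge y$ and $u\wedge y'$ are lower covers of $u$. They are distinct, as
otherwise both would equal $x$. Hence $u=(u\wedge y)\vee(u\wedge y')\leq z$.

Thus $z$ is old if and only if there is some $u\in T(y,y')$. In that case
$z=y\vee u$. The only lower cover of $z$ above both $x$ and $y\wedge u$ is $y$,
so
\[
D(z)=\{y\}\cup T(y,y')\cup T(y,u).
\]

(2) An element $z\in L_{k+1}$ that is not join-irreducible is a line over some
$x\in L_{k-1}$, and it is the join of $D(z)$. It therefore suffices to find
$D(y\vee y')$ for all $y,y'$ as in (1). For old lines we have just done so. If
the line is new, $D(y\vee y')$ is its set of points. This set is given if $y$
and $y'$ lie in the same active component, and it is $\{y,y'\}$ otherwise.
\end{proof}

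\section{Proof of Theorem \ref{thm:arguesian}}

\subsection{The lower bound}

We stack projective planes and connect the lines of each plane to the points of
the next one through an arbitrary bijection. Gluing planes along a bijection
goes back to Hall and Dilworth \cite{HD}. Describing subdirect products by
join-preserving maps is standard, see \cite{Wille}.

\begin{pro}
\label{pro:lower}
Let $\cP$ be a non-empty set of pairwise non-isomorphic projective planes of
order $q$. Let $v=q^2+q+1$, $n\geq3v+1$ and $k=\lfloor n/(3v+1)\rfloor$. Then at
least
\[
|\cP|^k\,v^{n/3-2v}\,2^{-O(n)}
\]
pairwise non-isomorphic lattices of size $n$ embed into finite direct products
of members of $\cP$.
\end{pro}

\begin{proof}
Choose $P_1,\dots,P_k\in\cP$. For $1\leq i<k$ choose a bijection $\alpha_i$ from
the points of $P_{i+1}$ to the lines of $P_i$. Extend it to a map
$P_{i+1}\to P_i$ by sending $0$ to $0$, and the lines and $1$ to $1$. Two
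distinct lines of $P_i$ have join $1$, so $\alpha_i$ preserves joins. In
particular it is monotone, and
\[
K=\{(x_1,\dots,x_k):\alpha_i(x_{i+1})\leq x_i\text{ for }1\leq i<k\}
\]
is a sublattice of $P_1\times\dots\times P_k$. It consists of the tuples
$(1,\dots,1,x,0,\dots,0)$ and the \emph{connectors}
\[
(1,\dots,1,\alpha_i(p),p,0,\dots,0),\qquad p\text{ a point of }P_{i+1}.
\]
Thus $|K|=1+k(2v+1)+(k-1)v\leq n$.

Let $t_i$ be the tuple with $i$ ones followed by zeros, so that
$[t_{i-1},t_i]\simeq P_i$. The only other elements of rank $3i$ are connectors.
The connector displayed above has one lower cover, the line $\alpha_i(p)$ of
$P_i$, and one upper cover, the point $p$ of $P_{i+1}$. Hence an isomorphism
between two lattices of this form preserves the $t_i$ and induces isomorphisms
$g_i\colon P_i\to P_i'$ with $\alpha_i'=g_i\alpha_ig_{i+1}^{-1}$.

An automorphism of a plane is determined by the images of the $2q+1$ lines
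through two given points $a$ and $b$. Indeed, each point off $a\vee b$ is the
meet of two of these lines, and each line other than $a\vee b$ has at least two
such points. So we obtain at least
\[
|\cP|^k\,(v!)^{k-1}\,v^{-(2q+1)k}
\]
isomorphism classes. This is at least the stated number, because
$v!\geq(v/3)^v$, $v^{2q+1}=2^{O(v)}$, $kv\leq n$ and
$(k-1)v\geq n/3-2v-n/(9v)$.

Finally, add a chain of $n-|K|$ elements above $K$. This does not merge
isomorphism classes. The resulting lattice embeds into the product of $K$ and a
chain, and a finite chain embeds into a power of $P_1$.
\end{proof}

\begin{exa}
For $k=2$ the lattice $K$ has $5v+3$ elements. The smallest case uses two Fano
planes and has size $38$. The construction therefore starts only where the known
values of $m(n)$ end.
\end{exa}

\subsection{Active components}

A projective plane shows that $\sum_x|U(x)|$ can be of order $n^{3/2}$. We now
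prove that the active components account for at most $2n$ of these covers.

\begin{defn}
A point $p$ of an active component $Q$ is \emph{generic} if $\lambda(b(Q),p)$ is
maximal among the points of $Q$.
\end{defn}

If this maximum is $i$, the non-generic points are those below
$b(Q)\vee c_{i-1}$, so they form a proper subspace of $Q$. Thus $Q$ has at least
$q^d$ generic points, where $d$ is its dimension and $q$ is its order.

\begin{lem}
\label{lem:generic}
If $p$ is a generic point of an active component $Q$, then $\gamma(p)=b(Q)$.
Consequently, each element is a generic point of at most one active component,
and
\begin{equation}
\label{eq:total}
\sum_{Q\text{ active}}v(Q)\leq2n.
\end{equation}
\end{lem}

\begin{proof}
Let $x=b(Q)$. Suppose that $x'=\gamma(p)\ne x$, and let $w=x\wedge x'$. Let $z$
be a line of $Q$ through $p$. By Lemma \ref{lem:labels}(1), both labels of
$[x,z]$ are of the form $\lambda(x,y)$ with $y\in Q$. Since $p$ is generic,
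\[
\lambda(p,z)<\lambda(x,p)<\lambda(x',p).
\]
By \eqref{eq:descent}, $x'$ is the meet of two lower covers of $z$. So is $x$.
Hence $z_*\leq w$, that is, $z\leq w^*$. The join of the lines of $Q$ through
$p$ is $t(Q)$, so $t(Q)\leq w^*$. By \eqref{eq:old}, all lines of $Q$ are old, a
contradiction.

The other claims follow, because components over the same element are disjoint
and at least half of the points of $Q$ are generic.
\end{proof}

Let $v_0$ be a sufficiently large absolute constant.

\begin{defn}
Let $Q$ be an active component of dimension at least two with $v\geq v_0$
points. We call $Q$ \emph{rigid} if all but at most $v/\log v$ of its points lie
on at least $\log^4v$ old lines of $Q$. If $Q$ has dimension two and is not
rigid, we call it a \emph{flexible plane}.
\end{defn}

\begin{lem}
\label{lem:rigid}
Let $Q$ be an active component of dimension $d\geq2$ with $v\geq v_0$ points.
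\begin{enumerate}
\item If $Q$ is rigid, there is a set $R$ of at most $3v/\log v$ points of $Q$
such that every other point of $Q$ lies on two old lines, each of which contains
two points of $R$.
\item If $Q$ is not rigid and $d\geq3$, then $Q$ has at least $v\log v$ new
lines.
\item If $Q$ is a flexible plane, then it has at most $v^{2/3}$ old lines.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell=\log v$, and let $q$ be the order of $Q$.

(1) Put each point into a set $R_0$ independently with probability $1/\ell$. Let
$p$ lie on at least $\ell^4$ old lines of $Q$. Each of them contains two points
of $R_0\setminus\{p\}$ with probability at least $\ell^{-2}$, and these events
are independent. Splitting the lines into two groups, we see that fewer than two
of the events occur with probability at most
$2(1-\ell^{-2})^{\lfloor\ell^4/2\rfloor}\leq1/\ell$. Let $R$ consist of $R_0$,
the points for which this happens, and the points on fewer than $\ell^4$ old
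lines. The expected size of $R$ is at most $3v/\ell$.

(2) Here $q<v^{1/3}$, and each point lies on $(v-1)/q\geq2\ell^4$ lines. So more
than $v/\ell$ points lie on at least $(v-1)/(2q)$ new lines each. The number of
new lines is therefore at least
\[
\frac{v(v-1)}{2\ell q(q+1)}\geq\frac{v(v-1)}{4\ell v^{2/3}}\geq v\ell.
\]

(3) Let $s$ be the number of old lines, and let $X$ count those through a
uniformly random point. Then $X$ has mean $\mu=s(q+1)/v$, and $X(X-1)$ has mean
$s(s-1)/v\leq\mu^2$. Hence $X$ has variance at most $\mu$. If $\mu\geq2\ell^4$,
Chebyshev's inequality shows that $X<\ell^4$ with probability at most
$4/\mu\leq1/\ell$, so that $Q$ is rigid. Thus $\mu<2\ell^4$, and
$s<2\ell^4\sqrt v\leq v^{2/3}$.
\end{proof}

\subsection{Encoding a modular lattice}

\begin{defn}
A point of a flexible plane $P$ is \emph{free} if it is not join-irreducible and
lies on no old line of $P$. Let $f(P)$ be the number of free points of $P$, and
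let
\[
\Phi(L)=\sum_{P\text{ flexible}}\frac{v(P)+f(P)}{2}\log v(P).
\]
\end{defn}

For a class $\cP$ of finite projective planes, let $\nu_\cP(q)$ be the number of
isomorphism classes of planes of order $q$ in $\cP$, and let
\[
\theta_\cP(n)=\max\bigl(\{1\}\cup\{\nu_\cP(q)^{1/q^2}:q^2\leq n\}\bigr).
\]
A \emph{$\cP$-lattice} is a finite modular lattice in which every interval that
is a projective plane is isomorphic to a member of $\cP$.

\begin{pro}
\label{pro:code}
Fix $\cP$. Each $\cP$-lattice $L$ of size $n$ can be reconstructed, up to
isomorphism, from a binary word of length at most
\[
\Phi(L)+n\log\theta_\cP(n)+O(n).
\]
\end{pro}

\begin{proof}
Fix a model of each finite projective space. The word starts with the number of
atoms, in unary. Suppose that a copy of $L_{\leq k}$ has been reconstructed,
with its elements numbered in some way. We append the data of Lemma
\ref{lem:layers}(2) in four steps. The lengths below are summed over all $k$.

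A choice among $N$ possibilities that are known at that moment takes
$\lceil\log N\rceil$ bits. We make $O(1)$ such choices for each active
component, so rounding costs $O(n)$ bits. By Lemma \ref{lem:layers}(1), for each
$x\in L_{k-1}$ we already know the old lines over $x$, and we know which pairs
of points span a new line.

\emph{Step 1: the point sets of the active components.} Let $W(x)$ be the set of
points on new lines over $x$. Choose $a_Q\in Q\cap W(x)$ for each active
component $Q$ over $x$, and record the set of chosen points with $|W(x)|$ bits.
For each point $y\ne a_Q$ such that $a_Q\vee y$ is new, record with one bit
whether $y\in Q$. If $a_Q\vee y$ is old, we know whether it is thick, and hence
whether $y\in Q$.

A new line either lies in an active component or has two points, and there are
at most $n$ new lines. By \eqref{eq:total}, each of the two kinds of records
takes at most $4n$ bits.

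\emph{Step 2: their isomorphism types.} Record the dimension of each active
component $Q$ in unary. Together with $v(Q)$, it determines the order $q$. If
$Q$ is a plane, record its isomorphism type. Since $Q$ has at least $q^2$
generic points, Lemma \ref{lem:generic} shows that the sum of $q^2$ over the
active planes is at most $n$. This step takes at most
$n\log\theta_\cP(n)+O(n)$ bits.

\emph{Step 3: their lines.} In dimension one there is nothing to record. Let $Q$
have dimension at least two and $v$ points, and let $\varphi$ be an isomorphism
from $Q$ to its model.
\begin{enumerate}
\item If $v<v_0$, record $\varphi$ with $O(1)$ bits.
\item If $Q$ is rigid, record the set $R$ of Lemma \ref{lem:rigid}(1) and the
restriction of $\varphi$ to $R$. This takes $O(v)$ bits. The image of any other
point is then the intersection of two known lines of the model.
\item If $v\geq v_0$ and $Q$ is not rigid and has dimension at least three,
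record $\varphi$ with $v\log v$ bits. By Lemma \ref{lem:rigid}(2), this is at
most the number of new lines of $Q$.
\item If $Q$ is a flexible plane, record the images of the old lines, then those
of the points on old lines, and then those of the free points. With $f=f(Q)$,
Lemma \ref{lem:rigid}(3) leaves at most $v^{v^{2/3}}(q+1)^{v-f}v^f$
possibilities. Since $(q+1)^2\leq2v$, this takes
$\frac12(v+f)\log v+O(v)$ bits.
\end{enumerate}
By \eqref{eq:total}, the total is at most $\Phi(L)+O(n)$.

In case (4), the points whose images were not recorded are join-irreducible.
When reconstructing, we map them to the unused points of the model by any fixed
rule. This changes $\varphi$ only by a permutation of join-irreducible points of
$Q$. Such a permutation extends by the identity to an automorphism of
$L_{\leq k}$, and the permutations belonging to different components have
disjoint supports. After composing the identification of $L_{\leq k}$ with its
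copy with these automorphisms, the reconstructed lines are the correct ones.

\emph{Step 4: the join-irreducible elements.} Using the new identification,
record in unary the number of join-irreducible upper covers of each element of
$L_k$. This takes at most $2n$ bits.

Now Lemma \ref{lem:layers}(2) gives a copy of $L_{\leq k+1}$. We stop when
$L_{k+1}$ is empty.
\end{proof}

\subsection{Flexible planes}

It remains to bound $\Phi(L)$. In the lattices of Proposition \ref{pro:lower},
each free point comes with two further elements, a line and a connector. We
shall find such elements in general and show that different planes rarely share
them. If $p$ is a free point of $P$, a \emph{connector of $p$} is any lower
cover of $p$ other than $b(P)$.

\begin{lem}
\label{lem:overlap}
Let $P$ and $P'$ be flexible planes, and let $x=b(P)$.
\begin{enumerate}
\item Suppose that a point $p$ of $P$ is a new line of $P'$. Then
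$b(P')\prec x$, and $t(P')$ is an old line of $P$ through $p$. In particular,
$p$ is not free, and $P$ and $P'$ have the same order.
\item If $e_1$ and $e_2$ are connectors of distinct free points $p_1$ and $p_2$
of $P$, then $e_1\wedge x\ne e_2\wedge x$ and $e_1\vee e_2=p_1\vee p_2$. In
particular, $f(P)\leq|D(x)|$.
\item Let $e$ be a connector of a generic free point $p$ of $P$. Then $e$ is not
a generic point of $P'$. If $e$ is a new line of $P'$, then $p=t(P')$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $p_*=b(P')$, the lower cover $x$ of $p$ is a point of $P'$. Thus
$t(P')$ is a line over $x$, whose points are the lines of $P'$ through $x$. It
is thick and contains $p$, so it is a line of $P$. It is old by \eqref{eq:old}.

(2) Let $w_i=e_i\wedge x$. Then $w_i\prec x$ and $p_i=x\vee e_i\leq w_i^*$. If
$w_1=w_2$, the line $p_1\vee p_2$ is old by \eqref{eq:old}, a contradiction.
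Hence $e_1\vee e_2\geq w_1\vee w_2=x$, and the claim follows.

(3) Let $w=e\wedge x$. We first show that $p$ is the only line over $w$ through
$e$ that can be thick. If $z\ne p$ were another one, then $x\not\leq z$, and so
$[w,z]\simeq[x,x\vee z]$. Then $x\vee z$ would be a thick line over $x$ through
$p$, and it would be old by \eqref{eq:old}. This is impossible because $p$ is
free.

If $e$ is a new line of $P'$, then $w$ is a point of $P'$, and $t(P')$ is a
thick line over $w$ through $e$. Therefore $t(P')=p$.

Suppose that $e$ is a generic point of $P'$, and let $x'=b(P')$. By Lemma
\ref{lem:generic}, $x=\gamma(p)$ and $x'=\gamma(e)$. Applying Lemma
\ref{lem:labels}(1) to $[w,p]$, we obtain
\[
\lambda(x',e)\geq\lambda(w,e)=\lambda(x,p)>\lambda(e,p).
\]
By \eqref{eq:descent}, there is $y$ with $x'\prec y\prec p$ and
$\lambda(y,p)\geq\lambda(x,p)$. Then $y=x$, so $x'=e\wedge x=w$. But now the
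lines of $P'$ through $e$ are at least three thick lines over $w$, a
contradiction.
\end{proof}

\begin{pro}
\label{pro:packing}
Every modular lattice $L$ of size $n\geq2$ satisfies
\[
\Phi(L)\leq\frac n3\log\frac{n}{\log n}+O(n).
\]
\end{pro}

\begin{proof}
We may assume that $n$ is large. For a flexible plane $P$ we write $v=v(P)$ and
$f=f(P)$, and $q$ denotes its order. Call $P$ \emph{large} if $v>n^{3/5}$ and
\emph{small} otherwise. By \eqref{eq:total}, the number $M$ of large planes is
at most $2n^{2/5}$, and
\begin{equation}
\label{eq:error}
\sum_{P\text{ large}}v^{2/3}\leq2n^{4/5}.
\end{equation}
Recall that $P$ has at most $v^{2/3}$ old lines and at most $q+1\leq v^{2/3}$
non-generic points.

Let $N$ be the set of new lines of large planes, and let $G$ be the set of their
generic points. For each generic free point $p$ of a large plane $P$, choose a
connector $e(p)$. Let $E(P)$ be the set of connectors chosen for $P$, and let
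$E$ be the union of the sets $E(P)$. Finally, among the elements that are not
the top of a flexible plane, let $x_0$ have the largest number of lower covers,
and let $Z=D(x_0)$.

\emph{Step 1: the sizes of $N$, $G$ and $E$.} Different planes have different
new lines and, by Lemma \ref{lem:generic}, different generic points. By Lemma
\ref{lem:overlap}(2), the connectors chosen for $P$ are distinct, and the join
of any two of them is a new line of $P$. Hence $|E(P)\cap E(P')|\leq1$ for
$P\ne P'$. From \eqref{eq:error} and $M^2=O(n^{4/5})$ we obtain
\[
|N|+|G|+|E|\geq\sum_{P\text{ large}}(2v+f)-O(n^{4/5}).
\]

\emph{Step 2: intersections with $E$ and $Z$.} Let $P$ be any flexible plane. By
Lemma \ref{lem:overlap}(3), $E$ contains no generic point of $P$, and the only
new line of $P$ that it can contain is $e(t(P))$. Two lines of $P$ have join
$t(P)\ne x_0$, so $Z$ contains at most one line of $P$. If $Z$ contains two
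points of $P$, then $x_0$ is a line of $P$; thus $Z$ contains at most $q+1$
points of $P$. If $P$ is large, the join of two elements of $E(P)$ lies two
ranks above them, so $|Z\cap E(P)|\leq1$.

It follows that all pairwise intersections of $N$, $G$, $E$ and $Z$ other than
$N\cap G$ have size $O(n^{4/5})$.

\emph{Step 3: the intersection $N\cap G$.} Let $M_q\leq n/q^2$ be the number of
large planes of order $q$. Their bottoms are distinct, since two large
components over the same element would be joined by more than $n$ lines. Two
distinct elements of a lattice have at most one common upper cover. By the
K\H{o}v\'ari--S\'os--Tur\'an bound \cite{KST}, there are therefore at most
$M_q^{3/2}+M_q\leq2M_q^{3/2}$ pairs $(P,P')$ of large planes of order $q$ with
$b(P')\prec b(P)$. By Lemma \ref{lem:overlap}(1), each element of $N\cap G$
comes from such a pair, and each pair gives at most $q+1$ elements. Hence
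\[
|N\cap G|\leq\sum_q2(q+1)M_q\frac{\sqrt n}{q}\leq3M\sqrt n=O(n^{9/10}).
\]

\emph{Step 4: small planes.} For a small plane $P$, let $S(P)$ be the set of its
new lines and generic free points that do not belong to $E\cup Z$. By Step 2,
\begin{equation}
\label{eq:small}
|S(P)|\geq v+f-O(v^{2/3}).
\end{equation}
By Lemma \ref{lem:overlap}(1), a free point is not a new line of any flexible
plane, and a new line of a small plane is not a point of a large one. So the
sets $S(P)$ are pairwise disjoint and do not meet $N\cup G$. Together with Steps
1--3, this gives
\begin{equation}
\label{eq:packing}
\sum_{P\text{ large}}(2v+f)+\sum_{P\text{ small}}|S(P)|+|Z|\leq n+O(n^{9/10}).
\end{equation}

\emph{Step 5: the largest plane.} Let $V$ be the maximum of $v(P)$ over the
large planes, or $0$ if there are none. We claim that
\begin{equation}
\label{eq:waste}
V\leq\sum_{P\text{ large}}(v-f)+|Z|+n^{3/5}.
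\end{equation}
Assume that $V>0$. Take a maximal sequence $P_1,\dots,P_k$ of large planes with
$v(P_1)=V$ and $t(P_{i+1})=b(P_i)$. By \eqref{eq:top}, the top of a flexible
plane $P'$ has exactly $v(P')$ lower covers. Thus Lemma \ref{lem:overlap}(2)
gives $f(P_i)\leq v(P_{i+1})$ for $i<k$. It also gives $f(P_k)\leq n^{3/5}$ if
$b(P_k)$ is the top of a small plane, and $f(P_k)\leq|Z|$ otherwise. Adding
these inequalities proves \eqref{eq:waste}.

\emph{Step 6: conclusion.} Let $V'=\max\{V,n/\log n\}$. For a small plane we
have $\frac12\log v\leq\frac3{10}\log n\leq\frac13\log V'$. By \eqref{eq:small},
its contribution to $\Phi(L)$ is at most $\frac13|S(P)|\log V'+O(v)$. For a
large plane we use $\log v\leq\log V'$ and
\[
\frac{v+f}2=\frac{2v+f}3-\frac{v-f}6.
\]
Now \eqref{eq:total}, \eqref{eq:packing} and \eqref{eq:waste} yield
\[
\Phi(L)\leq\left(\frac n3-\frac V6\right)\log V'+O(n).
\]
This proves the proposition if $V\leq n/\log n$. Otherwise $V=un/\log n$ with
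$u>1$. Then $\log V\geq\frac12\log n$, and so
\[
\Phi(L)\leq\frac n3\log\frac n{\log n}
+n\left(\frac{\log u}3-\frac u{12}\right)+O(n).
\]
The expression in parentheses is bounded above.
\end{proof}

There are fewer than $2^{B+1}$ binary words of length at most $B$. Propositions
\ref{pro:code} and \ref{pro:packing} therefore give the following bound.

\begin{pro}
\label{pro:upper}
There is an absolute constant $C$ such that, for every $\cP$ and $n\geq2$, the
number of isomorphism classes of $\cP$-lattices of size $n$ is at most
$\theta_\cP(n)^n(Cn/\log n)^{n/3}$. \qed
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm:arguesian}]
Let $\cP$ be the class of finite Desarguesian planes. Then $\theta_\cP(n)=1$,
and finite Arguesian lattices are $\cP$-lattices. The upper bound follows from
Proposition \ref{pro:upper}.

For the lower bound we may assume that $n$ is large. Let $q$ be the largest
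power of two such that $v=q^2+q+1\leq n/\log n$. Then $v\geq n/(4\log n)$ and
$v^{2v}\leq4^n$. Proposition \ref{pro:lower}, applied to the plane over $\F_q$,
gives $(n/\log n)^{n/3}2^{-O(n)}$ lattices of size $n$. They embed into subspace
lattices over $\F_2$, so they are Arguesian.
\end{proof}

\section{Non-Desarguesian planes}

To treat all modular lattices we need a bound for $\nu(q)$. A bound of the
following order is a consequence of the estimates of Boyadzhiska, Das and
Szab\'o \cite{BDS} for mutually orthogonal Latin squares. We include a short
proof in the spirit of \cite{KW}.

\begin{lem}
\label{lem:nu}
One has $\nu(q)\leq2^{O(q^2\log^3q)}$.
\end{lem}

\begin{proof}
Consider a plane of order $q$ on the points $1,\dots,v$, and list its lines
$z_1,\dots,z_v$ in a uniformly random order. Let $s_1=q+1$, and let
\[
s_j=\min\left\{q+1,\left\lceil\frac{3v\ln v}{j-1}\right\rceil\right\}
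\qquad\text{for }j\geq2.
\]
Let $F_j$ consist of the $s_j$ smallest points of $z_j$.

Suppose that $s_j<q+1$, and condition on $z_j$. A point $p$ off $z_j$ is joined
to $F_j$ by $s_j$ distinct lines. The probability that none of them precedes
$z_j$ is at most $(1-s_j/v)^{j-1}\leq v^{-3}$. Hence there is an ordering in
which this happens for no pair $(j,p)$.

For such an ordering and each $j$, either $s_j=q+1$ and $z_j=F_j$, or $z_j$
consists of $F_j$ and the points that are not joined to $F_j$ by any of
$z_1,\dots,z_{j-1}$. So the sets $F_j$ determine the plane. Since
$\sum_js_j=O(v\log^2v)$, there are at most $2^{O(v\log^3v)}$ choices for them.
\end{proof}

In the next two proofs, $\theta$ denotes $\theta_\cP$ for the class $\cP$ of all
finite planes.

\begin{proof}[Proof of Theorem \ref{thm:modular}]
The lower bound follows from Theorem \ref{thm:arguesian}. By Lemma \ref{lem:nu},
$\log\theta(n)=O(\log^3n)$. Proposition \ref{pro:upper} gives the upper bound.
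\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planes}]
If $\nu(q)\leq2^{O(q^2)}$, then $\theta(n)=O(1)$. If $\nu(q)\leq q^{o(q^2)}$,
then $\theta(n)=n^{o(1)}$. In both cases the estimate for $m(n)$ follows from
Proposition \ref{pro:upper} and Theorem \ref{thm:modular}.

Conversely, let $\nu(q)\geq1$. Put $v=q^2+q+1$, $k=\lceil\log v\rceil$ and
$n=k(3v+1)$. Then $v=\Theta(n/\log n)$. Proposition \ref{pro:lower}, applied to
all planes of order $q$, gives
\[
m(n)\geq\nu(q)^k\left(\frac n{\log n}\right)^{n/3}2^{-O(n)}.
\]
Therefore
\[
\frac{\log\nu(q)}{3v+1}\leq\frac{\log m(n)}n-\frac13\log\frac n{\log n}+O(1).
\]
The estimate for $m(n)$ in (1) makes the right-hand side bounded above. The one
in (2) makes it $o(\log n)=o(\log q)$.
\end{proof}

Whether Theorem \ref{thm:arguesian} extends to all modular lattices is thus
equivalent to the following problem, which we leave open.

\begin{problem}
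Is there a constant $C$ such that $\nu(q)\leq C^{q^2}$ for all $q$?
\end{problem}

\section{Varieties of modular lattices}

For a variety $\cV$ of lattices, let $m_\cV(n)$ be the number of isomorphism
classes of its members of size $n$.

\begin{thm}
\label{thm:varieties}
Let $\cV$ be a variety of modular lattices. If $\cV$ contains only finitely many
finite projective planes up to isomorphism, then $m_\cV(n)\leq C^n$ for some
constant $C$ depending on $\cV$. Otherwise $m_\cV(n)^{1/n}\to\infty$.
\end{thm}

\begin{proof}
Let $\cP$ be the class of finite planes in $\cV$. Intervals are sublattices, so
every finite member $L$ of $\cV$ is a $\cP$-lattice. Suppose that the members of
$\cP$ have at most $V$ points, where $V\geq1$. Then $\theta_\cP$ is bounded, and
$\Phi(L)\leq2n\log V$ by \eqref{eq:total}. The first claim follows from
Proposition \ref{pro:code}.

If $\cV$ contains a plane with $v$ points, then Proposition \ref{pro:lower}
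shows that
\[
\liminf_{n\to\infty}m_\cV(n)^{1/n}\geq c\,v^{1/3}
\]
for an absolute constant $c>0$. When $\cP$ has infinitely many isomorphism
classes, $v$ can be taken arbitrarily large.
\end{proof}

In the same way, Proposition \ref{pro:code} with $\cP=\emptyset$ shows that
there are $2^{O(n)}$ modular lattices of size $n$ in which no interval is a
projective plane. This extends the exponential bound for distributive lattices
\cite{EHR}, with a larger base. Together with Theorem \ref{thm:modular}, it
shows that the proportion of modular lattices of size $n$ having a projective
plane as an interval tends to one.

\begin{thebibliography}{99}

\bibitem{Birkhoff}
G.~Birkhoff.
\newblock {\em Lattice theory}.
\newblock American Mathematical Society, third edition, 1967.

\bibitem{BDS}
S.~Boyadzhiska, S.~Das, and T.~Szab\'o.
\newblock Enumerating extensions of mutually orthogonal Latin squares.
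\newblock {\em Des. Codes Cryptogr.}, 88, 2020.

\bibitem{DMV}
C.~Dietzel, P.~Mench\'on, and L.~Vendramin.
\newblock On the enumeration of finite $L$-algebras.
\newblock arXiv preprint, 2022.

\bibitem{EHR}
M.~Ern\'e, J.~Heitzig, and J.~Reinhold.
\newblock On the number of distributive lattices.
\newblock {\em Electron. J. Combin.}, 9:R24, 2002.

\bibitem{Gratzer}
G.~Gr\"atzer.
\newblock {\em Lattice theory: foundation}.
\newblock Birkh\"auser, 2011.

\bibitem{HD}
M.~Hall and R.~P. Dilworth.
\newblock The imbedding problem for modular lattices.
\newblock {\em Ann. of Math. (2)}, 45:450--456, 1944.

\bibitem{Heitzig}
J.~Heitzig.
\newblock Counting distributive and modular lattices with a frontier transfer
matrix.
\newblock arXiv:2611.37094, 2026.

\bibitem{JL}
P.~Jipsen and N.~Lawless.
\newblock Generating all finite modular lattices of a given size.
\newblock {\em Algebra Universalis}, 74:253--264, 2015.

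\bibitem{Jonsson}
B.~J\'onsson.
\newblock Modular lattices and Desargues' theorem.
\newblock {\em Math. Scand.}, 2:295--314, 1954.

\bibitem{KW}
D.~J. Kleitman and K.~J. Winston.
\newblock The asymptotic number of lattices.
\newblock {\em Ann. Discrete Math.}, 6:243--249, 1980.

\bibitem{KL}
W.~Klotz and L.~Lucht.
\newblock Endliche Verb\"ande.
\newblock {\em J. Reine Angew. Math.}, 247:58--68, 1971.

\bibitem{KohExp}
J.~Kohonen.
\newblock Exponential lower bounds of lattice counts by vertical sum and 2-sum.
\newblock {\em Algebra Universalis}, 80, 2019.

\bibitem{Koh30}
J.~Kohonen.
\newblock Generating modular lattices of up to 30 elements.
\newblock {\em Order}, 36, 2019.

\bibitem{KohCart}
J.~Kohonen.
\newblock Cartesian lattice counting by the vertical 2-sum.
\newblock {\em Order}, 39, 2022.

\bibitem{KST}
T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an.
\newblock On a problem of K.~Zarankiewicz.
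\newblock {\em Colloq. Math.}, 3:50--57, 1954.

\bibitem{Stanley}
R.~P. Stanley.
\newblock Supersolvable lattices.
\newblock {\em Algebra Universalis}, 2:197--217, 1972.

\bibitem{Wille}
R.~Wille.
\newblock Subdirekte Produkte vollst\"andiger Verb\"ande.
\newblock {\em J. Reine Angew. Math.}, 283/284:53--70, 1976.

\end{thebibliography}

\end{document}
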